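\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\MA}{\mathfrak{A}}
\newcommand{\MT}{\mathfrak{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\LlogL}{L\log L}
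\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof for the 1D stochastic Keller--Segel model]{A short proof of global well-posedness for the one-dimensional stochastic Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Keller--Segel system describes cells that follow a chemical signal of their own making. Hausenblas, Mukherjee and Tran constructed martingale solutions of this system on an interval, with linear multiplicative Stratonovich noise in both equations. We give a short proof based on one contraction estimate and one Lyapunov functional. It yields a unique solution on the given probability space and needs no integrability of the initial data.

We obtain their moment bounds for all deterministic data and, conditionally on the initial state, for all random data. The unconditional bounds for random data need a moment condition on the initial masses that is absent from the original statement. We show by counterexamples that the statement is false without this condition and that our exponents are optimal.
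\end{abstract}

\maketitle

\noindent\textbf{Keywords and phrases:} Chemotaxis, Keller--Segel model, stochastic partial differential equations, entropy, pathwise uniqueness.

\noindent\textbf{AMS subject classification (2020):} Primary 60H15, 92C17; Secondary 35A01, 35K51.

\section{Introduction}

Many cells steer along the gradient of a chemical which they secrete themselves. The standard continuum model of this behaviour, known as chemotaxis, is due to Patlak \cite{Pat} and to Keller and Segel \cite{KS}; see \cite{HP} for a survey. On an interval the deterministic model has global solutions, as shown by Osaki and Yagi \cite{OY}.

To account for fluctuations, Hausenblas, Mukherjee and Tran \cite{HMT} considered the system
\begin{equation}\label{KS}
\left\{
\begin{aligned}
du&=\big(r_uAu-\chi\Div(uv_x)\big)\,dt+u\circ d\CW_1,\\
dv&=\big(r_vAv-\alpha v+\beta u\big)\,dt+v\circ d\CW_2
\end{aligned}
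\right.
\end{equation}
on $\CO=[0,1]$. The unknowns are the cell density $u$ and the signal concentration $v$. The operator $A$ is the Neumann Laplacian, $r_u,r_v,\chi>0$ and $\alpha,\beta\ge0$ are constants, and $\CW_1,\CW_2$ are spatially correlated Wiener processes.

Their main result \cite[Theorem 2.6]{HMT} asserts the existence of a martingale solution together with moment bounds. Its proof uses a stochastic Schauder--Tychonoff argument, the Skorokhod and martingale representation theorems, and a concatenation of solutions defined on different probability spaces. In the sequel \cite{HMT2} the same authors derive further estimates under twelfth-moment assumptions on the data. There they also prove pathwise uniqueness in a class of square integrable solutions, and obtain strong solutions from the Yamada--Watanabe theorem.

In this article we construct the solution directly. The proof rests on two observations.

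First, on an interval $e^{tA}\Div$ maps $L^1$ to $L^2$ with the integrable norm $Ct^{-3/4}$. If each factor of $uv_x$ is projected onto a ball of $L^2$, Banach's theorem therefore solves the system on all of $[0,T]$. The growth of this solution depends only on the radius used for $v_x$. So the radius used for $u$ can be chosen afterwards, so large that it is unlikely to be reached, and no separate $L^2$ estimate of $u$ is needed.

Second, the cube of the mass of $u$, the entropy of $u$ and $|v|_{H^1}^2$ add up to a non-negative functional that satisfies a linear stochastic differential inequality. This removes the remaining truncation and gives the moment bounds at the same time.

The ingredients have a history. The scheme of truncation, positivity and an entropy estimate is that of \cite{HMT}, whose functional is modelled on the free energy of \cite{GZ,NSY}. Our functional omits the indefinite term $-\int uv$ and includes the cube of the mass. Interpolating between the mass and the dissipation is a standard device of the deterministic theory, cf.\ \cite{NSY,OY}. Cut-offs combined with a contraction were used for two-dimensional stochastic chemotaxis models by Zhai and Zhang \cite{ZZ} and by Chen, Zhai and Zhang \cite{CZZ}; see also the recent papers \cite{HJR,WLH}. The It\^o formula below and its use for positivity go back to Pardoux \cite{Par}; see also Krylov \cite{Kry}.

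One part of \cite[Theorem 2.6]{HMT} has to be corrected. For random initial data with heavy tails, the expectations that it claims to bound can be infinite. We give the corrected statement in Section \ref{sec:main} and the counterexamples in Appendix \ref{app}. The proof of the theorem is contained in Section \ref{sec:proof} and does not use the appendix.

\section{The Main Result}\label{sec:main}

Fix $T>0$ and a filtered probability space $\MA=(\Omega,\CF,(\CF_t)_{t\in[0,T]},\PP)$ satisfying the usual conditions. Let $\CW=(\CW_1,\CW_2)$ be a cylindrical Wiener process on a product $\CH_1\times\CH_2$ of Hilbert spaces of functions on $\CO$. Thus
\[
\CW_1=\sum_kf_kB^1_k,\qquad \CW_2=\sum_kg_kB^2_k,
\]
where $(f_k)$ and $(g_k)$ are orthonormal bases of $\CH_1$ and $\CH_2$, and the $B_k^i$ are independent Brownian motions. As in \cite[Section 3.1]{HMT}, Stratonovich differentials are understood through their It\^o form:\footnote{In \cite{HMT} the correction enters the system without the factor $\frac12$. In the proof of Theorem \ref{main} this would only change constants.}
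\[
z\circ d\CW_i=z\,d\CW_i+\gamma_iz\,dt,\qquad
\gamma_1=\frac12\sum_kf_k^2,\qquad\gamma_2=\frac12\sum_kg_k^2 .
\]

Function spaces are taken over $\CO$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. The operator $Az=z_{xx}$ has domain $D(A)=\{z\in H^2:z_x(0)=z_x(1)=0\}$. Its eigenfunctions $e_0=1$ and $e_j=\sqrt2\cos(j\pi x)$, $j\ge1$, form an orthogonal basis of each of $L^2$, $H^1$ and $D(A)$. For $a\in L^1$ the divergence is taken in the weak, no-flux sense, that is, $\langle\Div a,e_j\rangle=-\langle a,e_j'\rangle$.

\begin{definition}
A \emph{strong solution} of \eqref{KS} over $\MA$ is an adapted process $(u,v)$ with continuous paths in $\HH:=L^2\times H^1$ such that, almost surely for all $t\in[0,T]$,
\begin{align*}
u(t)&=e^{tr_uA}u_0-\chi\int_0^te^{(t-s)r_uA}\Div(uv_x)\,ds+\int_0^te^{(t-s)r_uA}u\circ d\CW_1,\\
v(t)&=e^{t(r_vA-\alpha)}v_0+\beta\int_0^te^{(t-s)(r_vA-\alpha)}u\,ds+\int_0^te^{(t-s)(r_vA-\alpha)}v\circ d\CW_2 .
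\end{align*}
A \emph{martingale solution} consists of some $\MA$ and $\CW$ as above, together with a strong solution over $\MA$ whose initial value has the prescribed law.
\end{definition}

Our hypothesis on the noise is that of \cite{HMT}.

\begin{assumption}\label{wiener}
$\CH_1$ and $\CH_2$ are Bessel potential spaces with Hilbert--Schmidt embeddings $\CH_1\hookrightarrow L^2$ and $\CH_2\hookrightarrow H^1$.
\end{assumption}

\begin{remark}
The first condition forces $\CH_1$ to have smoothness greater than $\frac12$, so $\CH_1\hookrightarrow C(\CO)$. By Parseval's identity, $\sum_kf_k(x)^2$ is the squared norm of the evaluation at $x$. Hence $\gamma_1\in L^\infty$. The second condition says that $\sum_k|g_k|^2_{H^1}<\infty$. Since $H^1$ is an algebra, $\gamma_2\in H^1$. These facts and the Cauchy--Schwarz inequality give
\begin{equation}\label{noise}
\sum_k|zf_k|_{L^2}^2\le C|z|_{L^2}^2,\qquad
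\sum_k\langle z,f_k\rangle^2\le C|z|_{L^1}^2,\qquad
\sum_k|zg_k|_{H^1}^2\le C|z|_{H^1}^2 .
\end{equation}
\end{remark}

\begin{assumption}\label{init}
$(u_0,v_0)$ is an $\CF_0$-measurable random variable in $L^2\times H^1$ with $u_0,v_0\ge0$.
\end{assumption}

\begin{notation}
The Zygmund norm is $|z|_{\LlogL}=\int_0^1z^*(s)\log(1/s)\,ds$, where $z^*$ is the decreasing rearrangement of $|z|$. Note that $|z|_{\LlogL}\le\sqrt2\,|z|_{L^2}$. Constants $C$ may depend on $T$, on the exponent $p$, on the coefficients and on the noise. They never depend on the initial data or on truncation levels.
\end{notation}

\begin{theorem}\label{main}
Under Assumptions \ref{wiener} and \ref{init}, system \eqref{KS} has a unique strong solution $(u,v)$ over $\MA$, and $u,v\ge0$. In particular, a martingale solution exists. For every $p\ge1$, almost surely,
\begin{gather}
\EE\Big[\sup_{t\le T}|u|_{L^1}^p\,\Big|\,\CF_0\Big]\le C|u_0|_{L^1}^p,\label{est-u}\\
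\EE\Big[\sup_{t\le T}|v|_{H^1}^{2p}+\Big(\int_0^T|v_x|_{H^1}^2dt\Big)^p\,\Big|\,\CF_0\Big]
\le C\big(1+|u_0|_{L^1}^3+|u_0|_{\LlogL}+|v_0|_{H^1}^2\big)^p.\label{est-v}
\end{gather}
Consequently,
\begin{equation}\label{est-p}
\EE\sup_{t\le T}|u|_{L^1}^p+\EE\sup_{t\le T}|v_x|_{L^2}^{2p}+\EE\Big(\int_0^T|v_x|_{H^1}^2dt\Big)^p<\infty
\end{equation}
for all deterministic initial data, and for all random initial data that satisfy both
\begin{gather}
\EE|u_0|_{\LlogL}^p+\EE|\partial_xv_0|_{L^2}^{2p}<\infty,\label{old}\\
\EE|u_0|_{L^1}^{3p}+\EE|v_0|_{L^1}^{2p}<\infty.\label{new}
\end{gather}
\end{theorem}

The two estimates in \cite[Theorem 2.6]{HMT} are \eqref{est-p} for $p=1$ and for general $p$. They are asserted there under \eqref{old} and $\EE|u_0|^2_{L^2}<\infty$, without \eqref{new}. In that generality they are false, already for the model noise of \cite[Remark 2.4]{HMT}. This noise is given by
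\begin{equation}\label{example}
f_k=(1+4\pi^2k^2)^{-\delta_1/2}\psi_k,\qquad g_k=(1+4\pi^2k^2)^{-\delta_2/2}\psi_k,\qquad k\in\mathbb Z,
\end{equation}
where $\delta_1>1$, $\delta_2>2$, $\psi_0=1$, and $\psi_k=\sqrt2\sin(2\pi kx)$, $\psi_{-k}=\sqrt2\cos(2\pi kx)$ for $k\ge1$. In this case $\gamma_1$, $\gamma_2$ and $\kappa:=\sum_k(g_k')^2$ are positive constants.

\begin{proposition}\label{sharp}
Take the noise \eqref{example}, and let $r_u=r_v=\chi=\beta=1$ and $\alpha=\gamma_2$. Let $p\ge1$, and let $Z$ be an $\CF_0$-measurable random variable with values in $\NN$.
\begin{enumerate}
\item[(a)] For $(u_0,v_0)=(0,Z)$, estimate \eqref{est-p} holds if and only if $\EE Z^{2p}<\infty$.
\item[(b)] For $(u_0,v_0)=(Z,0)$, estimate \eqref{est-p} holds if and only if $\EE Z^{3p}<\infty$.
\end{enumerate}
\end{proposition}

Thus neither exponent in \eqref{new} can be lowered. For example, let $\PP(Z=m)$ be proportional to $m^{-3p-1}$. Then $(Z,0)$ satisfies all the hypotheses of \cite{HMT}, but \eqref{est-p} fails for every martingale solution. Proposition \ref{sharp} is proved in Appendix \ref{app}.

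The proof of Theorem \ref{main} has four steps. Step I solves a truncated system by contraction, and Step II shows that its solution is non-negative. Step III proves \eqref{est-u} and \eqref{est-v} uniformly in the truncation. Step IV removes the truncation.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Tools from the It\^o calculus}

Besides finite-dimensional stochastic calculus we use the following maximal inequality \cite[Theorem 6.10]{DZ}. Let $S$ be a strongly continuous contraction semigroup on a Hilbert space, and let $G$ be a progressively measurable, square integrable process of Hilbert--Schmidt operators. Then the stochastic convolution has a continuous version, and
\begin{equation}\label{max}
\EE\sup_{s\le t}\Big|\int_0^sS(s-r)G(r)\,d\CW(r)\Big|^2\le C\,\EE\int_0^t|G(r)|^2_{HS}\,dr .
\end{equation}
The next two lemmas are also standard. We include their short proofs.

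\begin{lemma}\label{ito}
Let $r>0$, let $(B_k)$ be independent Brownian motions, and let $z$ be the mild solution of
\[
dz=(rAz+\Div a+b)\,dt+\sum_k\sigma_k\,dB_k .
\]
Assume that $a,b,\sigma_k$ are progressively measurable and that
\[
\EE|z(0)|_{L^2}^2+\EE\int_0^T\Big(|a|_{L^2}^2+|b|_{L^2}^2+\sum_k|\sigma_k|_{L^2}^2\Big)dt<\infty .
\]
\begin{enumerate}
\item[(a)] We have $z\in L^2(\Omega\times(0,T);H^1)$. For $\phi\in C^2(\RR)$ with $\phi''$ bounded,
\begin{align*}
d\int_\CO\phi(z)\,dx={}&\int_\CO\Big[\phi''(z)\Big(-z_x(rz_x+a)+\frac12\sum_k\sigma_k^2\Big)+\phi'(z)b\Big]dx\,dt\\
&+\sum_k\langle\phi'(z),\sigma_k\rangle\,dB_k .
\end{align*}
\item[(b)] Suppose that $a=0$ and that the assumption holds with the $H^1$ norms of $z(0)$ and $\sigma_k$. Then $z\in L^2(\Omega\times(0,T);D(A))$ and
\[
d|z|_{H^1}^2=\Big[2\langle z-z_{xx},rz_{xx}+b\rangle+\sum_k|\sigma_k|_{H^1}^2\Big]dt+2\sum_k\langle z,\sigma_k\rangle_{H^1}\,dB_k .
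\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_l$ and $\tilde P_l$ be the orthogonal projections onto the spans of $\cos(j\pi x)$ and of $\sin(j\pi x)$, $j\le l$, respectively. Then $P_lz$ is a finite-dimensional It\^o process, and $P_l\Div a=(\tilde P_la)_x$. By the classical It\^o formula and integration by parts, both identities hold for $(P_lz,\tilde P_la,P_lb,P_l\sigma_k)$.

With $\phi(s)=s^2$, the first identity and Young's inequality bound $\EE\int_0^T|P_lz|_{H^1}^2dt$ uniformly in $l$. By orthogonality, $P_lz\to z$ in $L^2(\Omega\times(0,T);H^1)$. In case (b), the second identity gives convergence in $L^2(\Omega\times(0,T);D(A))$ in the same way. Since $\phi'$ is Lipschitz and $\phi''$ is bounded and continuous, every term passes to the limit.
\end{proof}

\begin{lemma}\label{gronwall}
Let $\Phi\ge0$ be continuous and adapted, let $\Psi\ge0$ be progressively measurable, and let $N$ be a continuous local martingale starting at $0$. Suppose that, for a constant $K$,
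\[
d\Phi+\Psi\,dt\le K\Phi\,dt+dN,\qquad d[N]\le K\Phi^2dt .
\]
Then for every $p\ge1$,
\[
\EE\Big[\Big(\sup_{t\le T}\Phi+\int_0^T\Psi\,dt\Big)^p\,\Big|\,\CF_0\Big]\le C(p,K,T)\,\Phi(0)^p .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality we may take $p\ge2$. Let $\Gamma\in\CF_0$ be an event on which $\Phi(0)$ is bounded. Let $Y(t)$ be the process $1_\Gamma\big(\sup_{s\le t}\Phi+\int_0^t\Psi\,ds\big)$, stopped as soon as it is at least $l$. The Burkholder--Davis--Gundy and H\"older inequalities give
\[
\EE Y(t)^p\le C\,\EE\big[1_\Gamma\Phi(0)^p\big]+C\int_0^t\EE Y(s)^p\,ds .
\]
Apply Gronwall's lemma and let $l\to\infty$. Since $\Gamma$ is arbitrary, the assertion follows.
\end{proof}

\subsection{Proof of the main result}

Write $X=(u,v)$ and $X_0=(u_0,v_0)$. We may assume that $|X_0|_\HH$ has finite moments of all orders. Indeed, replace $\PP$ by the probability measure with density $ce^{-|X_0|_\HH}$. This density is positive and $\CF_0$-measurable. It therefore preserves null sets, the Wiener process, stochastic integrals and conditional expectations given $\CF_0$.

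\medskip\noindent\textbf{Step I: The truncated system.}
Let $\pi_n(z)=z\min\{1,n/|z|_{L^2}\}$. This is the projection onto a closed ball of $L^2$, so it is $1$-Lipschitz. For $R\ge n\ge1$, replace $uv_x$ in \eqref{KS} by
\[
J(X)=\pi_R(u)\,\pi_n(v_x).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{J}
|J(X)-J(Y)|_{L^1}\le2R\,|X-Y|_\HH,\qquad|J(X)|_{L^1}\le n\,|X|_\HH .
\end{equation}
The truncated system reads $X=\MT X$, where
\[
\MT X(t)=S(t)X_0+\int_0^tS(t-s)F(X(s))\,ds+\int_0^tS(t-s)G(X(s))\,d\CW(s).
\]
Here $S(t)=(e^{tr_uA},e^{t(r_vA-\alpha)})$ is a contraction semigroup on $\HH$, and
\[
F(X)=\big(-\chi\Div J(X)+\gamma_1u,\ \beta u+\gamma_2v\big),\qquad G(X)(f,g)=(uf,vg).
\]
The map $G$ is linear, and $|G(X)|_{HS}\le C|X|_\HH$ by \eqref{noise}. For $0<t\le T$, expansion in cosines gives $|e^{tA}z|_{H^1}\le Ct^{-1/2}|z|_{L^2}$ and
\[
|e^{tA}\Div a|_{L^2}^2\le2\pi^2|a|_{L^1}^2\sum_{j\ge1}j^2e^{-2\pi^2j^2t}\le Ct^{-3/2}|a|_{L^1}^2 .
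\]
Together with \eqref{J}, this yields
\[
|S(t)(F(X)-F(Y))|_\HH\le CR\,t^{-3/4}|X-Y|_\HH,\qquad|S(t)F(X)|_\HH\le Cn\,t^{-3/4}|X|_\HH .
\]
In particular, $\MT$ acts on the Banach space of continuous adapted $\HH$-valued processes with $\EE\sup_t|X|_\HH^2<\infty$. For $\lambda\ge1$ we give this space the equivalent norm
\[
\|X\|_\lambda=\sup_{t\le T}e^{-\lambda t}\big(\EE\bar X(t)^2\big)^{1/2},\qquad\bar X(t)=\sup_{s\le t}|X(s)|_\HH .
\]

On $[0,t]$, the norm of the drift integral in $\MT X$ is at most $Cn\int_0^ts^{-3/4}\bar X(t-s)\,ds$. By Minkowski's inequality, the $L^2(\Omega)$ norm of this bound is at most $Cn\lambda^{-1/4}e^{\lambda t}\|X\|_\lambda$. By \eqref{max}, the stochastic integral contributes at most $C\lambda^{-1/2}e^{\lambda t}\|X\|_\lambda$. Differences are estimated in the same way, so
\begin{equation}\label{contr}
\begin{aligned}
\|\MT X-\MT Y\|_\lambda&\le CR\lambda^{-1/4}\|X-Y\|_\lambda,\\
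\|\MT X\|_\lambda&\le\big(\EE|X_0|_\HH^2\big)^{1/2}+Cn\lambda^{-1/4}\|X\|_\lambda .
\end{aligned}
\end{equation}

For large $\lambda$, the first inequality shows that $\MT$ has a unique fixed point $X$. It also gives \emph{local uniqueness}: two continuous adapted processes that solve the truncated system up to a stopping time $\tau$ agree on $[0,\tau]$. To see this, apply the inequality to the two processes stopped at $\tau$, or earlier if their distance reaches $1$.

In the second inequality, choose $\lambda$ depending only on $n$, with $Cn\lambda^{-1/4}\le\frac12$. This gives
\begin{equation}\label{Kn}
\EE\sup_{t\le T}|X|_\HH^2\le K_n,\qquad\text{where $K_n$ does not depend on $R$.}
\end{equation}
We now fix an increasing sequence $R_n\ge n$ with $K_n/R_n^2\to0$. Let $X_n=(u_n,v_n)$ be the fixed point for $R=R_n$.

\medskip\noindent\textbf{Step II: Non-negativity.}
In this step and the next we drop the index $n$. Note that $J(X)=\theta uv_x$, where $\theta=\theta(t,\omega)\in[0,1]$ does not depend on $x$ and $|\theta v_x|_{L^2}\le n$.

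Lemma \ref{ito}(b) applies to $v$, with $b=\beta u+(\gamma_2-\alpha)v$. Hence $|J(X)|_{L^2}\le R|v_x|_{L^\infty}\le R|v_{xx}|_{L^2}$ is square integrable on $\Omega\times(0,T)$. So Lemma \ref{ito}(a) applies to $u$ and gives
\begin{equation}\label{ito-u}
\begin{aligned}
d\int_\CO\phi(u)\,dx={}&\int_\CO\Big[\phi''(u)\big(-r_uu_x^2+\chi\theta uu_xv_x+\gamma_1u^2\big)+\gamma_1u\phi'(u)\Big]dx\,dt\\
&+\sum_k\langle u\phi'(u),f_k\rangle\,dB_k^1 .
\end{aligned}
\end{equation}

Fix a convex $\phi\in C^2(\RR)$ with $\phi=0$ on $[0,\infty)$ and $\phi'=-1$ on $(-\infty,-1]$. Put $\phi_\ep(s)=\ep\phi(s/\ep)$. Then $0\le\phi_\ep(s)\to s^-:=\max\{-s,0\}$ as $\ep\to0$, and
\[
0\le s\phi_\ep'(s)\le s^-,\qquad0\le s^2\phi_\ep''(s)\le C\ep .
\]
Since $-r_uu_x^2+\chi\theta uu_xv_x\le Cu^2(\theta v_x)^2$, formula \eqref{ito-u} yields
\[
\EE\int_\CO\phi_\ep(u(t))\,dx\le C\ep n^2+C\int_0^t\EE|u^-(s)|_{L^1}\,ds .
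\]
Letting $\ep\to0$ and using Gronwall's lemma, we get $u\ge0$. The same computation applies to $v$. There is no flux term, and the additional terms $\beta u\phi_\ep'(v)$ and $-\alpha v\phi_\ep'(v)$ are non-positive. Thus $v\ge0$.

\medskip\noindent\textbf{Step III: The Lyapunov functional.}
By Step II and \eqref{ito-u} with $\phi(s)=s$, the mass $M=|u|_{L^1}$ satisfies
\begin{equation}\label{mass}
dM=\langle\gamma_1,u\rangle\,dt+\sum_k\langle u,f_k\rangle\,dB_k^1 .
\end{equation}
In view of \eqref{noise}, Lemma \ref{gronwall} applies to $M$ and gives \eqref{est-u} for $X_n$.

Let $h(s)=(1+s)\log(1+s)-s$ for $s\ge0$, and extend it by $s^2/2$ for $s<0$. Then $h$ is non-negative and admissible in \eqref{ito-u}. For $s\ge0$ we have $h''(s)=1/(1+s)$ and $0\le sh'(s)\le h(s)+s$. Define
\[
\Phi=(1+M)^3+\int_\CO h(u)\,dx+|v|_{H^1}^2,\qquad I=\int_\CO\frac{u_x^2}{1+u}\,dx .
\]
Since $v_x$ vanishes at the boundary, the chemotactic term satisfies
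\[
\int_\CO h''(u)uu_xv_x\,dx=-\int_\CO\big(u-\log(1+u)\big)v_{xx}\,dx\le|u|_{L^2}|v_{xx}|_{L^2}.
\]
Moreover, $\langle u,v\rangle\le M|v|_{L^\infty}\le C\Phi$ and $\langle v-v_{xx},(\gamma_2-\alpha)v\rangle=\langle v,(\gamma_2-\alpha)v\rangle_{H^1}\le C\Phi$. Hence \eqref{mass}, \eqref{ito-u} and Lemma \ref{ito}(b) give, in this order,
\begin{align*}
d(1+M)^3&\le C\Phi\,dt+dN_1,\\
d\int_\CO h(u)\,dx&\le\big(-r_uI+\chi|u|_{L^2}|v_{xx}|_{L^2}+C\Phi\big)dt+dN_2,\\
d|v|_{H^1}^2&\le\big(-2r_v|v_x|_{H^1}^2+2\beta|u|_{L^2}|v_{xx}|_{L^2}+C\Phi\big)dt+dN_3 .
\end{align*}
The local martingale $N=N_1+N_2+N_3$ satisfies, by \eqref{noise},
\[
d[N]\le C\big((1+M)^6+|uh'(u)|_{L^1}^2+|v|_{H^1}^4\big)dt\le C\Phi^2dt .
\]

It remains to absorb the product $|u|_{L^2}|v_{xx}|_{L^2}$. In one dimension $|u|_{L^\infty}\le M+|u_x|_{L^1}$, and $|u_x|_{L^1}^2\le(1+M)I$ by the Cauchy--Schwarz inequality. Therefore
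\[
|u|_{L^2}^2\le M|u|_{L^\infty}\le M^2+(1+M)^{3/2}I^{1/2}.
\]
Applying Young's inequality twice, we find
\[
(\chi+2\beta)|u|_{L^2}|v_{xx}|_{L^2}\le r_v|v_{xx}|_{L^2}^2+r_uI+C(1+M)^3 .
\]
The sum of the three differential inequalities is thus
\[
d\Phi+r_v|v_x|_{H^1}^2\,dt\le C\Phi\,dt+dN .
\]
Finally, $h(s)\le s\log(1+s)$ for $s\ge0$, and $1+u_0^*(s)\le(1+|u_0|_{L^1})/s$ for $s\in(0,1)$. It follows that
\[
\int_\CO h(u_0)\,dx\le|u_0|_{L^1}\log(1+|u_0|_{L^1})+|u_0|_{\LlogL}.
\]
Lemma \ref{gronwall} now gives \eqref{est-v} for $X_n$, with a constant independent of $n$.

\medskip\noindent\textbf{Step IV: Removing the truncation.}
Let
\[
\tau_n=\inf\{t:\ |u_n(t)|_{L^2}\ge R_n\ \text{ or }\ |v_n(t)|_{H^1}\ge n\}\wedge T .
\]
By \eqref{Kn}, Step III and Chebyshev's inequality,
\[
\PP(\tau_n<T)\le\frac{K_n}{R_n^2}+\frac1{n^2}\,\EE\sup_{t\le T}|v_n|_{H^1}^2\longrightarrow0 .
\]
Up to time $\tau_n$, the process $X_n$ solves \eqref{KS} as well as every truncated system of level $m\ge n$. By local uniqueness, $X_m=X_n$ on $[0,\tau_n]$, and so $\tau_m\ge\tau_n$. Almost surely, therefore, $\tau_n=T$ for large $n$, and the sequence of paths $X_n$ is eventually constant.

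Its limit $X$ is a non-negative strong solution of \eqref{KS}. It satisfies \eqref{est-u} and \eqref{est-v} by Fatou's lemma. Any two strong solutions solve the truncated system of level $n$ until one of them has $\HH$-norm at least $n$. They agree up to that time for every $n$, and hence on $[0,T]$.

To obtain \eqref{est-p}, take expectations in \eqref{est-u} and \eqref{est-v} under the original measure, and use $|v_0|_{H^1}\le C(|v_0|_{L^1}+|\partial_xv_0|_{L^2})$. This proves Theorem \ref{main}.\qed

\appendix

\section{Proof of Proposition \ref{sharp}}\label{app}

The moment conditions are sufficient by Theorem \ref{main}. For necessity, put $Q=\int_0^T|v_{xx}|_{L^2}^2dt$. By uniqueness, on the event $\{Z=m\}$ the solution coincides with the solution for the corresponding deterministic data. The latter can be constructed in the filtration of $\CW$, so it is independent of $Z$. By Jensen's inequality, it suffices to find $c>0$ such that, for all large $m$,
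\[
\EE Q\ge cm^2\ \text{ for the data }(0,m),\qquad\EE Q\ge cm^3\ \text{ for the data }(m,0).
\]
Since $\alpha=\gamma_2$, the It\^o equation for $v$ is
\begin{equation}\label{A-v}
dv=q\,dt+v\,d\CW_2,\qquad\text{where }q=v_{xx}+u .
\end{equation}

\begin{proof}[Proof of (a)]
Here $u=0$ and $v=mV$, where $V$ solves \eqref{A-v} with $V(0)=1$. So $\EE Q=cm^2$ for some $c\ge0$. If $c=0$, then $V(t)$ is constant in $x$ for every $t$. In that case $0=d\langle V,\psi_1\rangle=V\langle g_1,\psi_1\rangle\,dB_1^2$. This forces $V=0$, which contradicts $V(0)=1$.
\end{proof}

\begin{proof}[Proof of (b)]
The idea is that $\EE Q=o(m^3)$ would force a limit of $v/m$ to have zero gradient on a set that carries all the mass, which the noise rules out. The It\^o formulas of Section \ref{sec:proof} hold for $(u,v)$ with $\theta=1$, since they hold up to each $\tau_n$. We write $U=(0,T)\times(0,1)$.

\medskip\noindent\textbf{Step 1: Free energy.}
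Put $\xi=u_x-uv_x$. Apply Lemma \ref{ito}(a) with $\phi(s)=s^2$ to $u\pm v$. This gives
\begin{equation}\label{A-uv}
\begin{aligned}
d\langle u,v\rangle&=\big(-\langle\xi,v_x\rangle+\langle u,q\rangle+\gamma_1\langle u,v\rangle\big)dt+dN_0\\
&=\big(\langle u,v_x^2\rangle+|q|_{L^2}^2-|v_{xx}|_{L^2}^2+\gamma_1\langle u,v\rangle\big)dt+dN_0,
\end{aligned}
\end{equation}
where $d[N_0]\le C\langle u,v\rangle^2dt$. Consider the following variant of the free energy of \cite{GZ,NSY}:
\[
\CE=\int_\CO h(u)\,dx-\langle u,v\rangle+\tfrac12|v|_{H^1}^2+3M^2\ \ge\ \int_\CO h(u)\,dx+\tfrac14|v|_{H^1}^2+M^2 .
\]
The lower bound follows from $|v|_{L^\infty}\le\sqrt2|v|_{H^1}$. By \eqref{ito-u}, \eqref{mass}, Lemma \ref{ito}(b) and the first line of \eqref{A-uv}, the drift of $\CE$ is at most
\begin{align*}
&-\int_\CO\xi\Big(\frac{u_x}{1+u}-v_x\Big)dx-\langle u+v_{xx},q\rangle+C\CE\\
&\qquad=-\int_\CO\frac{\xi(\xi-v_x)}{1+u}\,dx-|q|_{L^2}^2+C\CE\ \le\ \tfrac14|v_x|_{L^2}^2-|q|_{L^2}^2+C\CE .
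\end{align*}
Its martingale part $N$ satisfies $d[N]\le C\CE^2dt$, and $\CE(0)\le4m^2$. Lemma \ref{gronwall} therefore gives
\[
\EE\Big[\sup_{t\le T}\CE+|q|_{L^2(U)}^2\Big]\le Cm^2 .
\]
In particular, $N_0$ is a martingale, and the second line of \eqref{A-uv} yields $\EE\int_Uuv_x^2\le Cm^2+\EE Q$. Also $\int_\CO q\,dx=M$, and $\EE M(t)\ge m$ by \eqref{mass}.

Suppose now that $\EE Q=o(m^3)$ along a sequence $m\to\infty$. Write $u^m,v^m,q^m$ for $u/m$, $v/m$, $q/m$. Along this sequence,
\begin{equation}\label{A-bounds}
\EE\Big[\sup_{t\le T}|v^m|_{H^1}^2+|q^m|_{L^2(U)}^2\Big]\le C,\qquad
\EE\int_Uq^m\ge T,\qquad
\EE\int_Uu^m(v_x^m)^2\to0 .
\end{equation}

\medskip\noindent\textbf{Step 2: Passage to a limit.}
Let $\rho=\exp(\gamma_2t-\CW_2)$. By It\^o's product rule, applied for almost every $x$, equation \eqref{A-v} with $v(0)=0$ is equivalent to
\begin{equation}\label{A-rho}
\rho v^m=\int_0^t\rho q^m\,ds .
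\end{equation}
So $\rho v^m$ is bounded in probability in $H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$. By the Arzel\`a--Ascoli theorem, this space embeds compactly into $C(\overline U)$. Hence the pairs $(\CW_2,v^m)$ are tight in $C([0,T];H^1)\times C(\overline U)$.

By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and to copies of these pairs that converge almost surely. We denote the limit by $(\CW_2,v)$. The functions $q^m=\rho^{-1}\partial_t(\rho v^m)$ and $u^m=q^m-v^m_{xx}$ are determined by the pair, so all the properties above hold for the copies.

Along a further subsequence, $q^m$ converges weakly in $L^2(\Omega\times U)$ to some $q$, and $\EE\int_Uq\ge T$. By Fatou's lemma, $\EE\sup_t|v|_{H^1}^2<\infty$. Identity \eqref{A-rho} passes to the limit, and so does the independence of future increments of $\CW_2$ from the past of the pair. Thus $dv=q\,dt+v\,d\CW_2$ in the filtration generated by $(\CW_2,v)$.

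Since $u^m\ge0$ and $\int_\CO u^m\,dx=\int_\CO q^m\,dx$, we have $|v_{xx}^m|_{L^1}\le2|q^m|_{L^2}$. Integration by parts then gives
\[
|v_x^m-v_x^l|_{L^2(U)}^2\le C\,|v^m-v^l|_{C(\overline U)}\big(|q^m|_{L^2(U)}+|q^l|_{L^2(U)}\big).
\]
Hence $v_x^m\to w:=v_x$ in measure on $\Omega\times U$.

\medskip\noindent\textbf{Step 3: The set $\{w\ne0\}$.}
Let $\eta_\ep(s)=\min\{s^2/\ep^2,1\}$, and let $\zeta_\ep$ be its primitive with $\zeta_\ep(0)=0$. By the boundary conditions,
\[
\zeta_\ep(v_x^m)=\int_0^x\eta_\ep(v_x^m)(q^m-u^m)\,dy,\qquad\int_0^1\eta_\ep(v_x^m)(q^m-u^m)\,dy=0 .
\]
By \eqref{A-bounds}, $\eta_\ep(v_x^m)u^m\to0$ in $L^1(\Omega\times U)$. Moreover, $\eta_\ep(v_x^m)q^m\to\eta_\ep(w)q$ weakly in $L^2(\Omega\times U)$. Letting $m\to\infty$ and then $\ep\to0$, we obtain
\begin{equation}\label{A-w}
w=\int_0^x1_{\{w\ne0\}}\,q\,dy,\qquad\int_0^11_{\{w\ne0\}}\,q\,dy=0 .
\end{equation}
In particular, $w\in L^2(\Omega\times(0,T);H_0^1)$, and $w_x=0$ almost everywhere on $\{w=0\}$.

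\medskip\noindent\textbf{Step 4: The set $\{w=0\}$.}
With the projections from the proof of Lemma \ref{ito}, we have $\tilde P_lw=(P_lv)_x$. Hence
\[
d\tilde P_lw=(P_lq)_x\,dt+\sum_k\tilde P_l(vg_k)_x\,dB_k^2,
\]
and $\tilde P_lw\to w$ in $L^2(\Omega\times(0,T);H_0^1)$ by Step 3.

Define $\phi$ by $\phi''=1-\eta_\ep$ and $\phi(0)=\phi'(0)=0$, so that $0\le\phi(s)\le\ep|s|$. Apply It\^o's formula to $\int_\CO\phi(\tilde P_lw)\,dx$ and integrate by parts. There are no boundary terms, because $\phi'(0)=0$. Taking expectations and letting $l\to\infty$, we get
\[
\EE\int_\CO\phi(w(T))\,dx=\EE\int_U\big(1-\eta_\ep(w)\big)\Big(-w_xq+\frac12\sum_k(wg_k+vg_k')^2\Big).
\]
As $\ep\to0$, dominated convergence gives $0=\frac\kappa2\,\EE\int_U1_{\{w=0\}}v^2$. So $\rho v=0$ almost everywhere on $\{w=0\}$.

The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. Since $\partial_t(\rho v)=\rho q$, it follows that $q=0$ almost everywhere on $\{w=0\}$. Together with \eqref{A-w}, this gives $\EE\int_Uq=0$, which contradicts $\EE\int_Uq\ge T$.
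\end{proof}

\end{document}
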